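\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title{Uniform Asymptotics for the Floating Body\\ in Real Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
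Besau and Werner showed that the volume derivative of the floating body in a real space form is
the floating area. We bound the difference quotient from below by the floating area, with a
uniform error term of optimal order and without regularity assumptions. The order is $\delta$ in
Euclidean and spherical space, and $\delta^{1/n}$ in hyperbolic $n$-space.

We also determine all limits that can occur when the body varies with $\delta$. In particular,
the convergence is uniform on a compact family of convex bodies if and only if the floating area
is continuous on that family.
\end{abstract}

\section{Introduction}

Removing from a convex body all caps of a given small volume leaves its floating body. The removed
set is called the wet part. B\'ar\'any and Larman \cite{BL} found the largest possible order of its
volume, and Sch\"utt and Werner \cite{SW} proved that for each convex body the coefficient at this
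order is a multiple of the affine surface area. Besau and Werner extended the latter theorem to the
sphere \cite{BW1} and to all real space forms \cite{BW2}. A version for continuous weights, which
covers Hilbert geometries, is due to Besau, Ludwig and Werner \cite{BLW}. For illumination bodies an
analog holds on Riemannian manifolds \cite{ASW}.

These limit theorems concern one fixed body and have no error term. Finer information is available
for special classes, such as polytopes \cite{BSW} and almost polygonal bodies \cite{SW2,TW}. The
convergence cannot be uniform over all bodies, because the volume of the floating body depends
continuously on the body and the floating area does not. In this paper we show that one half of
the limit theorem is nevertheless uniform, we find its exact rate, and we describe precisely when
the other half is uniform.

\subsection{Statement of principal results}

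Let $n\ge2$, and let $\Sp^n(\lambda)$ be the real space form of curvature $\lambda$, with volume
$\vol_n^\lambda$. We write $\K_0(\Sp^n(\lambda))$ for the compact convex sets with interior points,
with the Hausdorff metric. For $\lambda>0$ the whole sphere is excluded. The class $\K(r,R)$
consists of the bodies that contain a ball of radius $r$ and have diameter at most $R$. As in
\cite{BW2}, the floating body and the floating measure are
\[
 \F_\delta^\lambda K=\bigcap\big\{H^-:\vol_n^\lambda(K\cap H^+)\le\delta^{\frac{n+1}2}\big\},
 \qquad
 \Omega^\lambda(K,\omega)=\int_{\omega\cap\bd K}H_{n-1}^\lambda(K,x)^{\frac1{n+1}}\,dx .
\]
Here $H^\pm$ are the closed half-spaces of a hyperplane $H$, and $H^\lambda_{n-1}$ is the
generalized Gauss--Kronecker curvature. The total mass $\Omega^\lambda(K)$ is the floating area. Put
\[
 \Omega_\delta^\lambda(K)=\frac{\vol_n^\lambda(K)-\vol_n^\lambda(\F^\lambda_\delta K)}{c_n\delta},
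 \qquad c_n=\frac12\Big(\frac{n+1}{\kappa_{n-1}}\Big)^{\frac2{n+1}},
\]
where $\kappa_m$ is the volume of the unit ball of $\R^m$. The main theorem of \cite{BW2} says that
\begin{equation}\label{eq:BW}
 \lim_{\delta\to0^+}\Omega^\lambda_\delta(K)=\Omega^\lambda(K).
\end{equation}

\begin{theorem}\label{thm:rate}
Let $\gamma=1$ if $\lambda\ge0$ and $\gamma=1/n$ if $\lambda<0$.
\begin{enumerate}
\item[(a)] For $0<r<R$ there is $C=C(n,\lambda,r,R)$ such that
\[
 \Omega_\delta^\lambda(K)\ge\Omega^\lambda(K)-C\delta^\gamma
 \qquad\text{for all $K\in\K(r,R)$ and all $\delta>0$.}
\]
\item[(b)] This order is optimal for every $n$ and $\lambda$. There are $r,R,c>0$ such that for each
small $\delta>0$ some $K\in\K(r,R)$ satisfies
$\Omega_\delta^\lambda(K)\le\Omega^\lambda(K)-c\delta^\gamma$.
\end{enumerate}
\end{theorem}

For $\lambda\ge0$ the example in (b) is a fixed ball. For $\lambda<0$ it depends on $\delta$, and we
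make no claim about the best rate for an individual hyperbolic body.

\begin{theorem}\label{thm:uniform}
Let $\lambda\in\R$ and $K\in\K_0(\Sp^n(\lambda))$.
\begin{enumerate}
\item[(a)] If $K_j\to K$ and $\delta_j\to0^+$, with no relation between the two speeds, then
\[
 \Omega^\lambda(K_j)-O(\delta_j^\gamma)\le\Omega^\lambda_{\delta_j}(K_j)\le\Omega^\lambda(K)+o(1).
\]
\item[(b)] A pair $(a,b)$ is the limit of $(\Omega^\lambda(K_j),\Omega^\lambda_{\delta_j}(K_j))$ for
some such sequences if and only if $0\le a\le b\le\Omega^\lambda(K)$.
\item[(c)] The limit \eqref{eq:BW} is uniform on a compact set $\mathcal C\subset\K_0(\Sp^n(\lambda))$
if and only if the restriction of $\Omega^\lambda$ to $\mathcal C$ is continuous.
\end{enumerate}
\end{theorem}

Part (a) contains both \eqref{eq:BW} and the upper semicontinuity of $\Omega^\lambda$ proved in
\cite{BW2}, and its proof uses neither. It also gives the asymptotically sharp constant in the
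estimate of B\'ar\'any and Larman.

\begin{corollary}\label{cor:BL}
As $\delta\to0^+$, the supremum of $\vol^0_n(K\setminus\F^0_\delta K)$ over all convex bodies
$K\subset\R^n$ of volume one is $\big(c_n\,n\kappa_n^{2/(n+1)}+o(1)\big)\delta$.
\end{corollary}

The upper bound is proved in Section~\ref{sec:weighted} by an averaging argument. In
Section~\ref{sec:caps} we estimate the volume of a union of caps from below. Section~\ref{sec:forms}
contains the proofs of Theorem~\ref{thm:rate}(a), Theorem~\ref{thm:uniform} and
Corollary~\ref{cor:BL}, and Section~\ref{sec:sharp} contains the examples.

\section{The Weighted Floating Body}\label{sec:weighted}

By scaling we assume $\lambda\in\{-1,0,1\}$. Throughout,
\[
 \eps=\delta^{\frac{n+1}2},\qquad q=\frac{n-1}{n+1},
\]
and $|E|$ is the Lebesgue measure of a set $E$. Points of $K\setminus\F_\delta^\lambda K$ are called
\emph{wet}. Every wet point lies in a cap of volume at most $\eps$. Every point of a cap of volume
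less than $\eps$ is wet.

We use the Euclidean model of $\Sp^n(\lambda)$ centered at a chosen point \cite[Sec.~3.2 and 5.1]{BW2}.
For $\lambda=1$ it covers an open hemisphere. In the model, hyperplanes are affine, the curvature
of a hypersurface at the origin is its Euclidean curvature, and
\begin{equation}\label{eq:model}
 d\vol_n^\lambda=\phi\,dx,\qquad d\Omega^\lambda(K,\cdot)=\phi^q\,d\Omega^0(K,\cdot),\qquad
 \phi(x)=(1+\lambda|x|^2)^{-\frac{n+1}2}.
\end{equation}
Thus $\F_\delta^\lambda K$ is a floating body with weight $\phi$.

The symmetric set in the next proof is part of a Macbeath region \cite{Mac}. The comparison of such
regions with caps is taken from \cite{BL}.

\begin{lemma}\label{lem:avg}
Let $U\subset\R^{n-1}$ be an open ball and $Z=U\times[-b,b]$. Suppose that
$K\cap Z=\{(y,z)\in Z:z\ge f(y)\}$ with $|f|<b/4$, and that $\phi\ge\phi_->0$ on $Z$. Let $(y,z)\in Z$
be wet, with $|z|<b/4$. If $E$ is a centered ellipsoid with $y+\sqrt\delta E\subset U$, then
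\[
 z\le\frac{\delta}{\phi_-|E|}+\frac1{|E|}\int_Ef(y+\sqrt\delta\,w)\,dw .
\]
\end{lemma}

\begin{proof}
The set $\{(y+w,\zeta):w\in\sqrt\delta E,\ f(y+w)\le\zeta\le2z-f(y-w)\}$ lies in $K\cap Z$ and is
symmetric about $(y,z)$. A half-space containing $(y,z)$ contains at least half of its Lebesgue
measure. Hence $\eps\ge\phi_-\delta^{(n-1)/2}\int_E\big(z-f(y+\sqrt\delta\,w)\big)\,dw$.
\end{proof}

Let $\Sigma_E=|E|^{-1}\int_Ew\otimes w\,dw$. For a positive semidefinite matrix $A$,
\begin{equation}\label{eq:inf}
 \inf_E\Big(\frac1{\phi_-|E|}+\frac12\tr(\Sigma_EA)\Big)=c_n\big(\phi_-^{-2}\det A\big)^{\frac1{n+1}},
\end{equation}
and the infimum is attained if $A$ is definite. Indeed, for $A=\mathrm{Id}$ the optimal $E$ is a
ball. Its radius satisfies $a^{n+1}=(n+1)/(\phi_-\kappa_{n-1})$, and the value is $a^2/2$. The
general case follows by a linear change of variables and by monotonicity in $A$. Writing a curvature
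integrand as an infimum is familiar from proofs of semicontinuity, see \cite{Lut}.

\begin{proposition}\label{prop:upper}
Let $K_j\to K$ in $\K_0(\Sp^n(\lambda))$ and $\delta_j\to0^+$. Let $\mu_j$ be the restriction of
$\delta_j^{-1}\vol_n^\lambda$ to $K_j\setminus\F^\lambda_{\delta_j}K_j$. Then the $\mu_j$ have bounded
mass, and every weak limit point $\mu$ satisfies $\mu\le c_n\Omega^\lambda(K,\cdot)$.
\end{proposition}

\begin{proof}
A compact subset of $\inter K$ lies in $\F^\lambda_{\delta_j}K_j$ for large $j$. So the supports of
the $\mu_j$ approach $\bd K$. Center the model at a point of $\bd K$, and rotate it so that
$(0,b)\in\inter K$ for all small $b>0$. Fix such a $b$ and a sufficiently small ball $U$ about $0$.
For large $j$, the bodies $K_j$ and $K$ have the form required in Lemma~\ref{lem:avg}, with convex
functions $f_j\to f$, locally uniformly. Moreover, the wet points of $K_j$ in $Z$ satisfy $|z|<b/4$.

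Let $\phi_\pm$ be the supremum and infimum of $\phi$ on $Z$, and let $0\le\chi\in C_c^\infty(U)$. We
integrate the inequality of Lemma~\ref{lem:avg} and move the average onto $\chi$. For large $j$,
\[
 \int_Z\chi(y)\,d\mu_j\le\phi_+\int_U\Big(\frac{\chi(y)}{\phi_-|E|}
 +\frac{f_j(y)}{|E|}\int_E\frac{\chi(y-\sqrt{\delta_j}\,w)-\chi(y)}{\delta_j}\,dw\Big)dy .
\]
The second summand converges uniformly to $\frac12f\tr(\Sigma_ED^2\chi)$. Since $\bd K$ is compact,
the masses are bounded. Furthermore, the projection $\bar\mu$ of $\mu|_Z$ to $U$ satisfies
\[
 \bar\mu\le\phi_+\Big(\frac{dy}{\phi_-|E|}+\frac12\tr(\Sigma_ED^2f)\Big)
\]
for every $E$, where $D^2f$ is the Hessian measure of $f$.

Shrinking $E$ to a point shows that $\bar\mu$ has no singular part. The absolutely continuous part of
$D^2f$ has the Aleksandrov Hessian $\nabla^2f$ as its density. Taking the infimum over a countable
dense set of ellipsoids, we find from \eqref{eq:inf} that the density of $\bar\mu$ is at most
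$c_n\phi_+(\phi_-^{-2}\det\nabla^2f)^{1/(n+1)}$. Now $(\det\nabla^2f)^{1/(n+1)}dy$ is the projection
of $\Omega^0(K,\cdot)$. So \eqref{eq:model} gives $\mu\le c_n(\phi_+/\phi_-)\Omega^\lambda(K,\cdot)$
on $Z$. The ratio $\phi_+/\phi_-$ can be made arbitrarily close to $1$.
\end{proof}

\begin{lemma}\label{lem:cont}
For fixed $\delta>0$, the functional $\Omega^\lambda_\delta$ is continuous on $\K_0(\Sp^n(\lambda))$.
\end{lemma}

\begin{proof}
Let $v_K(x)=\min\{\vol_n^\lambda(K\cap H^+):x\in H\}$. The wet part lies between
$K\cap\{v_K<\eps\}$ and $K\cap\{v_K\le\eps\}$, and $|v_K-v_L|\le\vol_n^\lambda(K\triangle L)$. It
therefore suffices to show that $\inter K\cap\{v_K=\eps\}$ is a null set. In a model containing
$\inter K$, the set $\inter K\cap\{v_K\ge\eps\}$ is convex. If $v_K(x)=\eps$, then translating a
minimizing half-space into itself gives points arbitrarily close to $x$ with $v_K<\eps$. Hence $x$
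lies on the boundary of this convex set.
\end{proof}

\section{Caps in Euclidean and Spherical Space}\label{sec:caps}

In this section $\lambda\in\{0,1\}$. We put $(\sn t,\cs t)=(t,1)$ for $\lambda=0$ and
$(\sin t,\cos t)$ for $\lambda=1$. For $x=(x_0,x')\in\R\times\R^n$ let
$\|x\|=(x_0^2+\lambda|x'|^2)^{1/2}$. We realize $\Sp^n(\lambda)$ as $\{x_0=1\}$ or as $\Sph^n$, and
set $o=(1,0)$. Half-spaces are $H_\xi^+=\{y:\xi\cdot y\ge0\}$, where $\xi$ runs through the
hypersurface $\{\lambda\xi_0^2+|\xi'|^2=1\}$. This hypersurface carries its surface measure $d\xi$.

Let $S$ be a subset of a hyperplane $H$, and let $w\in H$. In polar coordinates
$y=(\cs\theta)w+(\sn\theta)\omega$, with unit vectors $\omega\in T_wH$, define
\[
 \I(S,w)=\int_S\sn^2\theta\;\omega\otimes\omega\,dy .
\]
This is an operator on $T_wH$. The classical Euclidean bound for its determinant holds on the
sphere with the same constant.

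\begin{lemma}[Moment inequality]\label{lem:moment}
Let $S\subset H$ be compact. For $\lambda=1$ assume that $S$ lies in a closed hemisphere of $H$. Then
for every $w\in H$,
\[
 \det\I(S,w)\ge b_n\Big\|\int_Sy\,dy\Big\|^{n+1},\qquad b_n=(n+1)^{1-n}\kappa_{n-1}^{-2}.
\]
\end{lemma}

\begin{proof}
A compactly supported measure $\nu$ on $\R^{n-1}$ with density at most $1$ satisfies
\begin{equation}\label{eq:flat}
 \det\int p\otimes p\,d\nu(p)\ge b_n\,\nu(\R^{n-1})^{n+1}.
\end{equation}
To see this, make the matrix scalar by a volume preserving linear map, and note that for given mass
its trace is smallest for a centered ball. This settles $\lambda=0$.

Let $\lambda=1$ and identify $H$ with $\Sph^{n-1}$. Then $\I(S,w)$ is the compression of
$\int_Sy\otimes y\,dy$ to $w^\perp$. By interlacing, we may assume that $w$ is an eigenvector for the
largest eigenvalue of this matrix. Put $m(\theta)=\frac12(1+\cos^2\theta)$. For a unit vector $e$,
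\[
 \int_Se\cdot y\,dy\le\int_S\frac{1+(e\cdot y)^2}2\,dy\le\int_Sm(\theta)\,dy .
\]
The set $S$ meets $-S$ in a null set. So replacing $y$ by $-y$ wherever $y\cdot w<0$ changes neither
the last integral nor $\I(S,w)$, and we may assume $\theta\le\pi/2$ on $S$.

Let $\rho(\theta)=\int_0^\theta m$. We claim that
\begin{equation}\label{eq:rho}
 \sin\theta\le\rho(\theta)\le m(\theta)^{-1/2}\sin\theta,\qquad 0\le\theta\le\pi/2 .
\end{equation}
The first inequality follows from $m\ge\cos\theta$. The function $m^{-1/2}\sin\theta-\rho$ has
derivative $m^{-3/2}(\cos\theta-m^{5/2})$. The last factor is concave in $\cos\theta$ and vanishes at
$\theta=0$, so the function first increases and then decreases. Its values at the endpoints are $0$
and $\sqrt2-3\pi/8>0$. This proves \eqref{eq:rho}.

Let $\nu$ be the image of $m\,dy|_S$ under $y\mapsto\rho(\theta)\omega$. By \eqref{eq:rho} we have
$m\sin^{n-2}\theta\,d\theta\le\rho^{n-2}d\rho$ and $m\rho^2\le\sin^2\theta$. Hence $\nu$ has density
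at most $1$ and $\int p\otimes p\,d\nu\le\I(S,w)$. Now apply \eqref{eq:flat}.
\end{proof}

Let $K$ be a convex body with $o\in\inter K$. Write $K_\xi=K\cap H_\xi^+$, $S_\xi=K\cap H_\xi$ and
$\beta=-\xi_0$. Let $\mathcal U$ be the set of $\xi$ for which $\beta>0$ and $H_\xi$ meets $\inter K$.
For continuous $g$, the function $\xi\mapsto\int_{K_\xi}g$ is $C^1$ on $\mathcal U$, with differential
\begin{equation}\label{eq:diff}
 \dot\xi\mapsto\int_{S_\xi}g(y)\,\dot\xi\cdot y\,dy .
\end{equation}
For $\xi\in\mathcal U$ define $\alpha>0$ and $w\in S_\xi$ by
\begin{equation}\label{eq:w}
 \alpha w=X+\frac{\xi\cdot X}{\beta}\,o,\qquad X=\int_{K_\xi}y\,dy .
\end{equation}
Thus $w$ is the point where the segment from $o$ to the centroid of the cap crosses the base of the
cap. The next computation extends Dupin's classical formula for the curvature of the surface of cap
centroids. For that surface see \cite{HSW}.

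\begin{lemma}\label{lem:centroid}
The map $\xi\mapsto w$ is injective and $C^1$ on $\mathcal U$. Its Jacobian is
$\alpha^{1-n}\det\I(S_\xi,w)$.
\end{lemma}

\begin{proof}
Write $\xi=\beta(-1,\ell)$ with $\ell\in\R^n$. Then $d\xi=\beta^{n+1}d\ell$ and
$H^+_\xi=\{\ell\cdot y'\ge y_0\}$. For $\ell_1\ne\ell_2$,
\[
 (\ell_1-\ell_2)\cdot(X_1'-X_2')=\int_K\big(\mathbf 1_{\ell_1\cdot y'\ge y_0}
 -\mathbf 1_{\ell_2\cdot y'\ge y_0}\big)(\ell_1-\ell_2)\cdot y'\,dy>0 .
\]
If both parameters gave the same $w$, then $X_1'$ and $X_2'$ would be multiples of $w'$, and
$(\ell_1-\ell_2)\cdot w'=0$. This proves injectivity.

On $\Sp^n(\lambda)$ use the coordinates $u=w'/|w'|$ and $\tau=w_0/|w'|$. The volume element is
$|w'|^{n+1}du\,d\tau$, and the map reads $u=X'/|X'|$, $\tau=\ell\cdot u$. By \eqref{eq:diff}, the
derivative of $X'$ with respect to $\ell$ is $A=\beta\int_{S_\xi}y'\otimes y'\,dy$. Since
$d\tau=u\cdot d\ell+\ell\cdot du$, the Jacobian of $\ell\mapsto(u,\tau)$ is $|X'|^{1-n}\det A_u$, where
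$A_u$ is the compression of $A$ to $u^\perp$. As $|X'|=\alpha|w'|$, the volume element pulls back to
$\alpha^{1-n}|w'|^2\det A_u\,d\ell$.

For an orthonormal basis $e_1,\dots,e_{n-1}$ of $T_wH_\xi$ we have
\[
 |\det(w',e_1',\dots,e'_{n-1})|=|\det(o,w,e_1,\dots,e_{n-1})|=\beta .
\]
Applying the Cauchy--Binet formula twice, we obtain
\[
 |w'|^2\det A_u=\frac{\beta^{n-1}}{(n-1)!}\int_{S_\xi^{n-1}}\det(w',y_1',\dots,y'_{n-1})^2
 =\beta^{n+1}\det\I(S_\xi,w).\qedhere
\]
\end{proof}

Now suppose that $K$ contains the ball of radius $r\le1$ about $o$, and put $s_0=\frac14\sn r$. For a
regular point $x\in\bd K$, let $\xi_x$ define the supporting hyperplane at $x$, with $\xi_x\cdot y\le0$
on $K$. For $0<t\le s_0$ set
\[
 \xi_{x,t}=(\cs t)\,\xi_x+(\sn t)(x_0,\lambda x'),\qquad K(x,t)=K_{\xi_{x,t}},\qquad
 v(x,t)=\vol_n^\lambda K(x,t).
\]
So $K(x,t)$ is the cap of height $t$ with apex $x$. We have $\xi_{x,t}\in\mathcal U$ and
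\begin{equation}\label{eq:beta}
 \max_{y\in K}\xi_{x,t}\cdot y=\xi_{x,t}\cdot x=\sn t,\qquad
 \tfrac12\sn r\le\beta(\xi_{x,t})\le\beta(\xi_x)+t,\qquad \beta(\xi_x)\ge\sn r .
\end{equation}

\begin{proposition}[Volume of a union of caps]\label{prop:caps}
Let $s\colon\bd K\to(0,s_0]$, $\psi\colon K\to[0,\infty)$ and $\psi_*\colon\bd K\to[0,\infty)$ be
measurable. Suppose that $\psi\ge\psi_*(x)$ on $K(x,t)$ for all regular $x$ and all $t<s(x)$. Then,
with $C=C(n,r)$,
\[
 \int_K\psi\,d\vol_n^\lambda\ge c_n\int_{\bd K}\psi_*(x)\,\big(1-Cs(x)\big)_+\,
 v(x,s(x))^{\frac2{n+1}}\,d\Omega^\lambda(K,x).
\]
\end{proposition}

\begin{proof}
We estimate the left-hand side in two ways. Put $p(x)=\psi_*(x)(1-Cs(x))_+$ with $C$ large.

The map $(x,\tau)\mapsto(x+\tau o)/\|x+\tau o\|$ is injective on $\bd K\times(0,\infty)$. Its Jacobian
is $\beta(\xi_x)\|x+\tau o\|^{-(n+1)}\ge\beta(\xi_x)(1+\tau)^{-(n+1)}$. If
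$\tau<\sn s(x)/(\beta(\xi_x)+s(x))$, then by \eqref{eq:beta} the image point lies in $K(x,t)$ for some
$t<s(x)$. Therefore
\begin{equation}\label{eq:first}
 \int_K\psi\,d\vol_n^\lambda\ge\int_{\bd K}p(x)\int_0^{s(x)}dt\,dx .
\end{equation}

Next let $x$ range over the normal boundary points with $H^\lambda_{n-1}(K,x)>0$. For these points
the maximum in \eqref{eq:beta} is attained only at $x$. Hence $(x,t)\mapsto\xi_{x,t}$ is injective. Up
to a null set, $\bd K$ is a countable union of sets on which the normal is Lipschitz and has the shape
operator as its differential, see \cite{Hug}. So the area formula applies. In terms of the principal
curvatures $k_i$, the Jacobian is
\[
 \prod_{i=1}^{n-1}(k_i\cs t+\lambda\sn t)\ge H^\lambda_{n-1}(K,x)\cs^{n-1}t .
\]
We compose this map with that of Lemma~\ref{lem:centroid}. By \eqref{eq:w} and \eqref{eq:beta},
$\alpha\le(1+2t/\sn r)\,v(x,t)$. Put $a(x,t)=\|\int_{S_\xi}y\,dy\|$ for $\xi=\xi_{x,t}$. Then
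Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:second}
 \int_K\psi\,d\vol_n^\lambda\ge\int_{\bd K}p(x)\int_0^{s(x)}
 b_n\,H^\lambda_{n-1}(K,x)\,\frac{a(x,t)^{n+1}}{v(x,t)^{n-1}}\,dt\,dx .
\end{equation}

Add \eqref{eq:first} and \eqref{eq:second} with the weights $\frac n{n+1}$ and $\frac1{n+1}$, and use
the inequality between the arithmetic and geometric means under the integral. This gives
\[
 \int_K\psi\,d\vol_n^\lambda\ge b_n^{\frac1{n+1}}\int_{\bd K}p(x)\int_0^{s(x)}a\,v^{-q}\,dt\;
 d\Omega^\lambda(K,x).
\]
By \eqref{eq:diff} we have $\partial_tv\le a$. So the inner integral is at least
$\frac{n+1}2v(x,s(x))^{2/(n+1)}$. Finally, $\frac{n+1}2b_n^{1/(n+1)}=c_n$.
\end{proof}

\section{The Floating Body in Real Space Forms}\label{sec:forms}

We need four known facts about a convex body $L\subset\R^m$. Their constants depend only on $m$.
\begin{enumerate}
\item[(F1)] The affine isoperimetric inequality \cite[Sec.~10.5]{Sch}:
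$\Omega^0(L)\le m\kappa_m^{2/(m+1)}|L|^{(m-1)/(m+1)}$, with equality for balls.
\item[(F2)] If $L$ contains a unit ball and $0<\rho\le1$, then the boundary points that belong to a
ball of radius $\rho$ inside $L$ make up a fraction at least $(1-\rho)^{m-1}$ of the surface area
\cite[Lem.~4]{SW}.
\item[(F3)] The union of all caps of $L$ of volume at most $\eps$ has volume at most
$C\eps^{2/(m+1)}|L|^{(m-1)/(m+1)}$ \cite{BL,Bar}.
\item[(F4)] The economic cap covering theorem \cite{BL}, in the form given in \cite{Bar}: for
$\eps\le c|L|$ there are caps $D_1,\dots,D_N$ of volume at most $C\eps$, containing pairwise disjoint
sets of volume at least $c\eps$, such that every cap of volume at most $\eps$ lies in some $D_i$.
\end{enumerate}
The floating measure is locally determined and vanishes on hyperplanes. So (F1) gives
$\Omega^0(K,D)\le C|D|^q$ for every cap $D$ of a convex body $K\subset\R^n$.

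\begin{lemma}[Mean diameter of small caps]\label{lem:diam}
Let $K$ be a convex body in the unit ball of $\R^n$, and let $\eps\le c|K|$. For almost every
$x\in\bd K$ let $D(x)\ni x$ be a cap of volume at most $\eps$, chosen measurably. Then
\[
 \int_{\bd K}\diam D(x)\,d\Omega^0(K,x)\le C(n)\,\delta^{1/n}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with the width in a fixed direction $e$ in place of the diameter.

Let $n\ge3$, and take the caps $D_i$ from (F4). If $D_i$ has width at least $T$, then its sections
orthogonal to $e$ have $(n-1)$-volume at most $n|D_i|/T\le C\eps/T$. They are caps of the
corresponding sections of $K$. By (F3) with $m=n-1$ and Fubini's theorem, the union of all such $D_i$
has volume at most $C(\eps/T)^{2/n}$. So there are at most $C\eps^{2/n-1}T^{-2/n}$ of them.
Integration over $0<T<2$ shows that the widths of all the $D_i$ sum to at most $C\eps^{2/n-1}$. Since
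$\Omega^0(K,D_i)\le C\eps^q$, the integral is at most $C\eps^{q+2/n-1}=C\delta^{1/n}$.

Let $n=2$, and let $\ell$ be a line orthogonal to $e$. If $D(x)$ meets $\ell$, then it contains an
endpoint $p$ of $K\cap\ell$, and hence a boundary arc from $p$ to $x$. So $x$ lies on one of the two
maximal arcs starting at $p$ whose convex hull has area at most $\eps$. Therefore the set of $x$ with
$D(x)\cap\ell\ne\emptyset$ has floating measure at most $C\eps^{1/3}=C\delta^{1/2}$. Integrate over
$\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}(a)}

Constants now depend on $n,r,R$, and we assume $r\le1$. The surface area and the integral of
$H^\lambda_{n-1}$ are bounded on $\K(r,R)$. For $\lambda\le0$ this is seen in one model. For
$\lambda=1$, let $e$ run through a $\pi/8$-net of $K$ of bounded size, and consider the intersection
of $K$ with the ball of radius $\pi/4$ about $e$ in the model centered at $e$. By H\"older's
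inequality,
\begin{equation}\label{eq:holder}
 \Omega^\lambda(K,\omega)\le C\,\mathrm{area}(\omega)^{\frac n{n+1}},\qquad\omega\subset\bd K .
\end{equation}
In particular $\Omega^\lambda$ is bounded on $\K(r,R)$, so we may assume that $\delta$ is small. Let
$o$ be the center of a ball of radius $r$ in $K$.

\medskip\noindent\emph{The case $\lambda\ge0$.}
Since $K$ contains the convex hull of $x$ and this ball, $v(x,t)\ge ct^n$. So there is a smallest
$s(x)\le s_0$ with $v(x,s(x))=\eps$. Apply Proposition~\ref{prop:caps} with $\psi_*=1$ and with $\psi$
the indicator function of the wet part. It gives
\begin{equation}\label{eq:height}
 \Omega_\delta^\lambda(K)\ge\Omega^\lambda(K)-C\int_{\bd K}s\,d\Omega^\lambda(K,\cdot).
\end{equation}

For $0<\rho\le1$ let $\omega_\rho$ be the set of boundary points that belong to no geodesic ball of
radius $\rho$ inside $K$. By (F2), $\mathrm{area}(\omega_\rho)\le C\rho$. For $\lambda=1$ we apply (F2)
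to the pieces described above. Their inradii are bounded below, and in these pieces a Euclidean ball
of radius $\rho$ contains, at each of its boundary points, a tangent geodesic ball of radius $c\rho$.

If $x\notin\omega_\rho$, then $v(x,t)\ge c\rho^{(n-1)/2}t^{(n+1)/2}$. For $t\le\rho$ this follows from
the tangent ball, and for $t\ge\rho$ from $v\ge ct^n$. Hence $s(x)\le C\delta\rho^{-q}$. Together with
\eqref{eq:holder} this yields
\[
 \Omega^\lambda\big(K,\{s>C\delta y\}\big)\le Cy^{-\frac n{n-1}},\qquad y\ge1 .
\]
The right-hand side is integrable over $[1,\infty)$. So the integral in \eqref{eq:height} is at most
$C\delta$.

\medskip\noindent\emph{The case $\lambda=-1$.}
In the model centered at $o$, the body $K$ lies between the Euclidean balls of radii $\tanh r$ and
$\tanh R$. There $\phi\ge1$ and $\phi$ is Lipschitz. Use the Euclidean caps $K(x,t)$, and let
$D(x)=K(x,s(x))$ be the one of hyperbolic volume $\eps$. Then
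$\eps/\max_{D(x)}\phi\le|D(x)|\le\eps$, so $s(x)$ is uniformly small. Also $s(x)\le\diam D(x)$. Apply
the Euclidean case of Proposition~\ref{prop:caps} with $\psi=\phi$ on the wet part, $\psi=0$ elsewhere,
and $\psi_*(x)=\min_{D(x)}\phi$. We get
\[
 \Omega^{-1}_\delta(K)\ge\int_{\bd K}\phi(x)^q\big(1-C\diam D(x)\big)\,d\Omega^0(K,x).
\]
By \eqref{eq:model} and Lemma~\ref{lem:diam}, this is at least $\Omega^{-1}(K)-C\delta^{1/n}$.\qed

\subsection{Proof of Theorem \ref{thm:uniform} and Corollary \ref{cor:BL}}

A convergent sequence in $\K_0(\Sp^n(\lambda))$ lies in some $\K(r,R)$. So (a) follows from
Theorem~\ref{thm:rate}(a) and Proposition~\ref{prop:upper}.

The necessity in (b) follows from (a). For sufficiency we first show that every convex body $L$ can be
approximated by bodies with any prescribed floating area in $[0,\Omega^\lambda(L)]$. We may assume
$\Omega^\lambda(L)>0$. Then $L$ lies in a model, because a spherical body containing antipodal points
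has ruled boundary. Choose a polytope $P\subset\inter L$ close to $L$, and let $P_t$, $t\ge1$, be its
dilates about an interior point. Then $\Omega^\lambda(L\cap P_t)=\Omega^\lambda(L,P_t)$. This increases
continuously from $0$ to $\Omega^\lambda(L)$, since hyperplanes have floating measure zero.

Now choose $L_j\to K$ with $\Omega^\lambda(L_j)=b$. By (a) for constant sequences, there are
$\delta_j<1/j$ with $|\Omega^\lambda_{\delta_j}(L_j)-b|<1/j$. By Lemma~\ref{lem:cont}, there are bodies
$K_j$ within distance $1/j$ of $L_j$ with $\Omega^\lambda(K_j)=a$ and
$|\Omega^\lambda_{\delta_j}(K_j)-b|<2/j$. This proves (b).

For (c), uniform convergence implies continuity by Lemma~\ref{lem:cont}. Conversely, let
$\Omega^\lambda$ be continuous on $\mathcal C$. By (a),
$\Omega_{\delta_j}^\lambda(K_j)-\Omega^\lambda(K_j)\to0$ for every convergent sequence $K_j$ in
$\mathcal C$ and all $\delta_j\to0^+$. Since $\mathcal C$ is compact, the convergence is uniform.

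For Corollary~\ref{cor:BL}, note that $\Omega^0_\delta$ is invariant under volume preserving affine
maps. By John's theorem we may restrict the supremum to a compact family of bodies of volume one. The
upper bound then follows from (a) and (F1). The lower bound is given by the ball.\qed

\section{Optimality of the Error Term}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:rate}(b) for $\lambda\ge0$}

For the Euclidean unit ball $B$, the cap of height $s$ has volume $\eps$ when
$c_n\delta=s-\frac{n-1}{2(n+3)}s^2+O(s^3)$. The wet part has volume $\kappa_n(1-(1-s)^n)$. Hence
\[
 \Omega^0_\delta(B)=\Omega^0(B)\Big(1-\frac{(n-1)(n+2)}{2(n+3)}\,c_n\delta+O(\delta^2)\Big).
\]
For the ball of radius one in $\Sp^n(\lambda)$, both $\delta$ and the wet volume are analytic functions
of $(s,\lambda)$ near $(0,0)$. So the coefficient of $\delta$ remains negative for small $\lambda>0$.
Scaling gives the claim for every $\lambda>0$.\qed

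\subsection{Proof of Theorem \ref{thm:rate}(b) for $\lambda=-1$}

The examples have a boundary part that is almost ruled by long segments. We work in the model, which
is the open unit ball, and write $\Omega=\Omega^{-1}$. There are three parameters. We first fix
$L\ge1$ large, then $\eta>0$ small, and finally let $M\to\infty$, with
\begin{equation}\label{eq:deltaM}
 \delta=\eta\,M^{-\frac n{n+1}} .
\end{equation}
Constants may depend on $n$ and $L$, but not on $\eta$ or $M$.

\medskip\noindent\emph{Step 1: The bodies.}
Choose integers $i,j\ge0$ with $i+j=n-2$ and $k:=i-j\in\{0,1\}$. For $t=\tanh\tau\in(-1,1)$ put
\[
 D=1-t^2,\qquad\chi(s)=(1-s^2)_+^{12},\qquad\rho(t)=D^{3/2}e^{-k\tau}\chi(\tau/L),\qquad m=1+M\rho .
\]
Let $F=F_M$ solve $F''=1/m$ with $F(0)=F'(0)=0$. Then $F_M\to F_\infty=\frac12(|t|-\tanh L)_+^2$ in
$C^1$. The convergence is locally smooth away from the endpoints of $I=[-\tanh L,\tanh L]$.

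In the quadrant $a,b\ge0$ use the coordinates $t=a-b$ and $z=1-a-b$. Take the arc $z=F_\infty(t)$ over
a small neighborhood of $I$. Extend it to the boundary of a convex body $P_\infty$ in the open unit
disc that is symmetric in both axes, and is smooth and positively curved away from the four closed
segments. Fix a compact interval $J$ inside that neighborhood with $I\subset\inter J$. Replace
$F_\infty$ by $F_M$ on a neighborhood of $J$, using a fixed cutoff function and keeping the symmetries.
For large $M$ this gives a convex body $P_M$. Put
\[
 K=K_M=\{(X,Y)\in\R^{i+1}\times\R^{j+1}:(|X|,|Y|)\in P_M\},\qquad Z=\{|X|-|Y|\in J\}.
\]
The bodies $K_M$ converge, so they lie in one class $\K(r,R)$.

Near the closure of $\bd K\setminus Z$, the boundaries converge smoothly to a positively curved
hypersurface. Consider a wet point outside $Z$, at hyperbolic distance $d$ from its nearest boundary
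point $x$. Apply Lemma~\ref{lem:avg} in the model centered at $x$, with $y=0$, $\phi_-=1$ and the
optimal ellipsoid in \eqref{eq:inf}. The cubic term of $f$ averages to zero, so
$d\le c_n\delta H^{-1}_{n-1}(K,x)^{1/(n+1)}+O(\delta^2)$. The boundary points within distance
$O(\delta)$ of $\bd Z$ have area $O(\delta)$. Integrating along the normals, we get
\begin{equation}\label{eq:outside}
 \vol^{-1}_n\big((K\setminus\F^{-1}_\delta K)\setminus Z\big)\le c_n\delta\,\Omega(K,Z^c)+O(\delta^2).
\end{equation}

\medskip\noindent\emph{Step 2: Local coordinates and scales.}
Write $X=(a,u)$ and $Y=(b,v)$ with $u\in\R^i$, $v\in\R^j$, and keep $t=a-b$, $z=1-a-b$. Since
$|X|=a+|u|^2/(2a)+O(|u|^4)$, and similarly for $Y$, the boundary near $u=v=0$, $t\in J$, is the graph
\begin{equation}\label{eq:graph}
 z=F(t)+\frac{1+F'}{1+t-F}\,|u|^2+\frac{1-F'}{1-t-F}\,|v|^2+O(|u|^4+|v|^4).
\end{equation}
The remainder is uniform in $M$, because $0<F''\le1$. Let $\varphi(t)$ be the density of hyperbolic
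volume in the coordinates $(t,u,v,z)$ at the point $(t,0,0,F(t))$. Put
\[
 G=\varphi\Big(\frac{1+t-F}{1+F'}\Big)^{\frac i2}\Big(\frac{1-t-F}{1-F'}\Big)^{\frac j2},\qquad
 h_0=c_n\delta\Big(\frac{2^{n-2}}{mG^2}\Big)^{\frac1{n+1}} .
\]
For the osculating paraboloid of \eqref{eq:graph} with constant density $\varphi(t)$, the cap of height
$h_0$ has volume $\eps$. Let $\Lambda(t)$ be $\varphi(t)$ times the area of the orbit
$a\Sph^i\times b\Sph^j$ of this boundary point. By \eqref{eq:model},
\begin{equation}\label{eq:main-term}
 c_n\delta\,\Omega(K,Z)=\int_J\Lambda h_0\,dt .
\end{equation}

Put $\sigma=(m/M)^{1/12}$, $A_l=F^{(l+2)}/F''$ and $B_l=G^{(l)}/G$. From
$|\rho^{(l)}|\le C\rho^{1-l/12}$ we obtain
\begin{equation}\label{eq:scale}
 \sigma+|\sigma'|\le C,\qquad|A_l|+|B_l|\le C\sigma^{-l}\quad(l=1,2,3).
\end{equation}
Fix $t_0\in J$, and evaluate these functions at $t_0$. For $h_0/2\le h\le2h_0$ put $T=\sqrt{hm}$ and
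$\theta=T/\sigma$. By \eqref{eq:deltaM}, $T\le C\sqrt\eta\,(m/M)^{n/(2n+2)}\le C\sqrt\eta\,\sigma^4$.
Therefore
\begin{equation}\label{eq:theta}
 \theta\le C\sqrt\eta,\qquad\theta^3\le C\sqrt\eta\,T^2 .
\end{equation}

\medskip\noindent\emph{Step 3: The volume of a cap.}
We claim that if $p=(t_0,0,0,F(t_0)+h)$ is wet, then
\begin{equation}\label{eq:claim}
 1\ge(h/h_0)^{\frac{n+1}2}\big(1+T^2Q-C(\theta^3+h)\big),
\end{equation}
where
\begin{equation}\label{eq:Q}
 Q=\frac{5A_1^2-3A_2-12A_1B_1+12B_2}{12(n+3)}-\frac{(2B_1-A_1)^2}{4(n+1)} .
\end{equation}

Take a cap of volume at most $\eps$ with $p$ in its base. Substitute $t=t_0+Ty$, divide $(u,v)$ by
$\sqrt h$, and divide $z-F(t_0)-F'(t_0)(t-t_0)$ by $h$. This multiplies volumes by a factor comparable
to $1/\eps$, so the rescaled cap has bounded volume. By \eqref{eq:graph} and \eqref{eq:scale}, on any
fixed compact set the rescaled body is close to a nondegenerate solid paraboloid when $\theta$ and $h$
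are small. A half-space containing an upward vertical ray cuts infinite volume from the paraboloid. By
compactness, the rescaled cap therefore lies below a hyperplane of bounded slope, and by convexity it
lies in a bounded set.

On the cap the density is $\varphi(t)(1+O(h))$, and the remainder in \eqref{eq:graph} is $O(h^2)$.
Integrate first in $z,u,v$. A slope of the hyperplane in the variables $(u,v)$ only increases the
result, as one sees by completing the square. Put $a_l=T^lA_l$ and $b_l=T^lB_l$, so that
$a_l,b_l=O(\theta^l)$. If $\beta$ is the slope in $y$, then the volume of the cap is at least
\[
 \eps\,(h/h_0)^{\frac{n+1}2}\big(V(\beta)-C(\theta^3+h)\big),
\]
where
\[
 V(\beta)=\frac1{V_0}\int\Big(1+\beta y-\frac{y^2}2-\frac{a_1y^3}6-\frac{a_2y^4}{24}\Big)_+^{n/2}
 \Big(1+b_1y+\frac{b_2y^2}2\Big)dy .
\]
The integral is over a fixed large interval, and $V_0=\int(1-y^2/2)_+^{n/2}dy$.

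Introduce $\zeta$ by $\zeta^2/2=y^2/2+a_1y^3/6+a_2y^4/24$. Then
$y=\zeta-\frac{a_1}6\zeta^2+(\frac{5a_1^2}{72}-\frac{a_2}{24})\zeta^3+O(\theta^3)$, and the weight
becomes
\[
 \Big(1+\big(b_1-\tfrac{a_1}3\big)\zeta+e\,\zeta^2+O(\theta^3)\Big)d\zeta,\qquad
 e=\tfrac1{24}(5a_1^2-3a_2-12a_1b_1+12b_2).
\]
Thus $V(\beta)=(1+\beta^2/2)^{(n+1)/2}+O(\theta|\beta|+\theta^2)$ for bounded $\beta$, and the minimum
is attained at some $\beta=O(\theta)$. The mean of $\zeta^2$ with respect to $(1-\zeta^2/2)_+^{n/2}$ is
$2/(n+3)$. Hence, for $\beta=O(\theta)$,
\[
 V(\beta)=1+\frac{n+1}4\beta^2+\Big(b_1-\frac{a_1}2\Big)\beta+\frac{2e}{n+3}+O(\theta^3)
 \ge1+T^2Q-C\theta^3 .
\]
This proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 4: Integration.}
Note that $T^2|Q|\le C\theta^2$. By \eqref{eq:theta} and \eqref{eq:claim}, for a large constant $C_1$,
small $\eta$ and large $M$, the point $p$ is not wet when
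\[
 h=h_0\Big(1-\frac2{n+1}h_0mQ+C_1\big(\sqrt\eta\,h_0m+h_0\big)\Big).
\]
The segment from $p$ in the direction of increasing $z$ ends on an axis of the $(a,b)$-plane, at a
point that stays away from $\bd K$. By convexity the whole segment lies in $\F^{-1}_\delta K$. By
rotational symmetry, the wet part in $Z$ has volume at most $\int_J\Lambda h\,dt+O(\delta^2)$.
Combining this with \eqref{eq:outside} and \eqref{eq:main-term}, we obtain
\begin{equation}\label{eq:deficit}
 c_n\delta\big(\Omega(K)-\Omega_\delta^{-1}(K)\big)\ge c\,\delta^2M^q
 \int_J\Lambda G^{-\frac4{n+1}}\Big(\frac mM\Big)^q\big(Q-C\sqrt\eta\big)dt-O(\delta^2).
\end{equation}

The integrand is bounded, since $(m/M)^q|Q|\le C\sigma^{12q-2}$ and $12q\ge4$. As $M\to\infty$ it
tends to zero outside $I$. In the interior of $I$, the function $F$ tends to zero with all derivatives
and $m/M\to\rho$. Up to positive constant factors,
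\[
 \Lambda\to D^{-3/2}e^{k\tau},\qquad G\to D^{-(n+4)/4}e^{k\tau/2},\qquad
 \Lambda G^{-\frac4{n+1}}(m/M)^q\to D\,\chi(\tau/L)^q .
\]
Put $g(\tau)=\log\chi(\tau/L)$. In the limit,
\[
 DA_1=3t+k-g'(\tau),\qquad DB_1=\tfrac{n+4}2\,t+\tfrac k2,\qquad
 A_2=A_1^2+\frac{dA_1}{dt},\qquad B_2=B_1^2+\frac{dB_1}{dt} .
\]
Without the terms containing $g$, the two numerators in \eqref{eq:Q}, multiplied by $D^2$, are
$6n+15-k^2+3(n+1)(n+3)t^2$ and $(n+1)^2t^2$. So the limit $Q_\infty$ of $Q$ satisfies
\[
 D^2Q_\infty=\frac{6n+15-k^2}{12(n+3)}+O_n\big(|g'|+|g'|^2+|g''|\big),
\]
with a constant independent of $L$. Since $dt=D\,d\tau$ and $12q\ge4$, it follows that
\[
 \int_ID\,\chi(\tau/L)^q\,Q_\infty\,dt=\frac{6n+15-k^2}{12(n+3)}\,L\int_{-1}^1\chi^q\,ds+O_n(1).
\]

Fix $L$ so large that this is positive. By dominated convergence, we can then fix $\eta$ so small that
the integral in \eqref{eq:deficit} has a positive limit. As $M^q\to\infty$, the term $O(\delta^2)$ is
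negligible, and
\[
 \Omega(K_M)-\Omega_\delta^{-1}(K_M)\ge c\,\delta M^q=c\,\eta^{\frac{n-1}n}\,\delta^{1/n}
\]
for all large $M$. Every small $\delta$ arises in \eqref{eq:deltaM}, so the proof is complete.\qed

\end{document}
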